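\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dk}[1]{\mathcal{D}^{\operatorname{ext}}_{\infty,#1}(\lambda)}

\title[The critical order of a frequency]{The critical order of a frequency and the scale of Dirichlet series of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary frequency $\lambda$, we determine when the spaces of $\lambda$-Dirichlet series of two different finite orders coincide. The answer is a local-to-global inequality of Kahane--Meyer type that involves only the smaller order. Hence the spaces increase strictly up to a critical order $\kappa(\lambda)\in[0,\infty]$ and are constant beyond it. This solves a problem raised by Debrouwere and Tranoy. We show that every behaviour allowed by this result occurs with $\lambda_n=n+o(1)$, and that, among separated frequencies, finiteness of the critical order is stable under perturbation exactly for topological Sidon sets. Finally, we decide which frequencies given by a Hardy field function of polynomial growth have finite critical order, and we compute $\kappa(\lambda)$ for all those of linear growth.
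\end{abstract}

\maketitle

\section{Introduction}

A strictly increasing unbounded sequence $\lambda=(\lambda_n)_{n\in\N}$ in $[0,\infty)$ is known as a \emph{frequency}, and the formal sums $D=\sum_{n} a_n e^{-\lambda_n s}$ with complex coefficients are the \emph{$\lambda$-Dirichlet series}. Those with finitely many non-zero coefficients are the \emph{$\lambda$-Dirichlet polynomials}. A frequency is \emph{separated} if $\inf_n(\lambda_{n+1}-\lambda_n)>0$.

The question treated here is for which $\lambda$ a polynomial bound for the sum of a $\lambda$-Dirichlet series automatically improves to a bound of lower degree.

To make this precise, let $\C_0$ be the open right half-plane and put
$$
R^{\lambda,m}_x(D)(s)=\sum_{\lambda_n\le x}a_n\Big(1-\frac{\lambda_n}{x}\Big)^m e^{-\lambda_n s},\qquad x>0,\ m\geq 0.
$$
For $k\geq0$, a series $D$ belongs to $\Dk k$ if, for some $m$, these Riesz means converge on some half-plane to a function having a holomorphic continuation $f_D$ to $\C_0$ with
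$$
\|D\|_k=\sup_{s\in\C_0}\frac{|f_D(s)|}{(1+|s|)^k}<\infty .
$$
The study of such series was begun by Hardy and Riesz \cite{HR}. The Banach spaces are due to Defant and Schoolmann \cite{DS}, and our notation is that of Debrouwere and Tranoy \cite{DT}.

The spaces $\Dk k$ increase with $k$, and two extreme behaviours are known. For $\lambda=(n)$ they are all equal \cite[Proposition 3.3]{DS}. In the other direction, $\Dk l\subsetneq\Dk k$ for $l<k$ provided that $\lambda$ is not separated and that either $k\le 1$ or consecutive gaps of $\lambda$ are comparable \cite[Corollary 5.5]{DT}. This covers $\lambda=(\log n)$. The general case is left open in \cite[Section 5]{DT}. In particular, it is asked there whether all inclusions can be strict for a separated frequency, and Meyer's work on a property of Kahane is suggested as a possible approach \cite[Remark 5.6]{DT}.

For $l\geq0$, we say that $\lambda$ has property $(Q_l)$ if there are $T_0,C>0$ such that
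\begin{equation}\tag{$Q_l$}
|P(it)|\le C(1+|t|)^l\max_{|u|\le T_0}|P(iu)|,\qquad t\in\R,
\end{equation}
for all $\lambda$-Dirichlet polynomials $P$. The case $l=0$ originates in Kahane's work on bounded mean periodic functions \cite{Kahane}, and it defines Meyer's \emph{coherent sets of frequencies} \cite{Meyer72}. Inequalities with a growing weight, and their $L^p$ analogues, were studied by Meyer \cite{Meyer74, Meyer18, Meyer20}, with perturbed integers among the main examples.

Our starting point is that, for every frequency and all $k>l\geq0$,
$$
\Dk l=\Dk k\quad\Longleftrightarrow\quad \lambda \text{ has } (Q_l).
$$
The right-hand side does not depend on $k$. The whole scale is therefore described by the set $I(\lambda)$ of those $l$ for which $(Q_l)$ holds. We call $\kappa(\lambda)=\inf I(\lambda)\in[0,\infty]$ the \emph{critical order} of $\lambda$. We prove three results about it.

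First, an $\ell^p$-perturbation of a sequence of integers has critical order at most $p/2$, and this is sharp. Moreover, each of the sets $[\kappa,\infty)$, $(\kappa,\infty)$, $\emptyset$ equals $I(\lambda)$ for an explicit frequency $\lambda_n=n+o(1)$. The last case answers the question of \cite{DT} affirmatively.

Second, all small perturbations of a separated frequency have finite critical order if and only if the frequency is a topological Sidon set. A strictly increasing scale can thus be found arbitrarily close to every other separated frequency.

Third, our main result treats the regular frequencies $\lambda_n=g(n)$, where $g$ lies in a Hardy field and has polynomial growth. The critical order is finite exactly when $g$ is at bounded distance from a real multiple of a polynomial with integer coefficients, and it is then at most $1$. If $g(x)=cx+c_0+r(x)$ with $r(x)\to0$, then
$$
\kappa(\lambda)=\max\Big\{\frac1{2+2\beta},\frac1{1+\gamma}\Big\},\qquad
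\beta=\lim_{x\to\infty}\frac{\log(1/|r(x)|)}{\log x},\quad
\gamma=\lim_{x\to\infty}\frac{\log(1/|r(x)|)}{\log\log x}.
$$
For instance, the scale of $(n^\alpha)$ is constant if $\alpha\in\N$ and strictly increasing otherwise. The scale of $(\sqrt{n^2+1})$ increases strictly up to $k=1/4$ and is constant from there on.

The use of the open mapping theorem and of divided differences is borrowed from \cite[Theorem 5.3]{DT}. Duality combined with uniform distribution, and the reduction of perturbed integers to Fourier multipliers, are familiar from Meyer's theory; we claim no novelty for the trigonometric estimate in the model case $r(x)\sim A/x$. Two things are not achieved here. We do not give an arithmetic description of all frequencies having $(Q_l)$, and for regular frequencies close to a polynomial of degree at least two we only bound the critical order from above.

The plan is as follows. Section \ref{s2} gathers the known results that we use. The criterion is proved in Section \ref{s3}, together with two obstructions to it. Perturbations of the integers and stability are the topics of Sections \ref{s4} and \ref{s5}. Section \ref{s6} contains the main result.

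\section{Preliminaries}\label{s2}

This section fixes notation and lists the results taken from the literature. The letters $c$ and $C$ in estimates denote positive constants that may change from line to line.

\begin{proposition}\label{known}
Let $\lambda$ be a frequency and $k\geq0$.
\begin{itemize}
\item[(i)] \cite[Theorem 3.16]{DS} $\Dk k$ is a Banach space.
\item[(ii)] \cite[Theorem 41]{HR}, \cite[Theorem 3.6]{DS} \emph{(see also \cite[Section 4]{DT})} There is $C>0$ such that $\|R_x^{\lambda,k+1}(D)\|_k\le C\|D\|_k$ for all $x\geq1$ and $D\in\Dk k$. Moreover, $R_x^{\lambda,k+1}(D)\to f_D$ pointwise on $\C_0$ as $x\to\infty$.
\end{itemize}
\end{proposition}

For a $\lambda$-Dirichlet polynomial $P=\sum a_ne^{-\lambda_ns}$ we write
$$
\|P\|_{[T]}=\max_{|t|\le T}|P(it)|,\qquad |P|_k=\sup_{t\in\R}\frac{|P(it)|}{(1+|t|)^k}.
$$
The function $P(s)/(1+s)^k$ is bounded on $\C_0$, where $|1+s|\le1+|s|\le\sqrt2\,|1+s|$. The Phragm\'en--Lindel\"of principle therefore gives
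\begin{equation}\label{PL}
|P|_k\le\|P\|_k\le2^{k/2}|P|_k .
\end{equation}

\begin{proposition}\cite{Ingham}\label{ingham}
If $\lambda$ is separated, there are $T,C>0$ such that $(\sum|a_n|^2)^{1/2}\le C\|P\|_{[T]}$ for all $\lambda$-Dirichlet polynomials $P=\sum a_ne^{-\lambda_ns}$.
\end{proposition}

\begin{remark}\label{inv}
(i) Property $(Q_l)$ makes sense for any increasing real sequence, and it is unchanged when $\lambda$ is replaced by $c\lambda+c_0$ with $c>0$. By conjugating the coefficients, one sees that it suffices to check it for $t\geq0$.

(ii) A separated frequency has $(Q_l)$ if and only if one of its tails has. Indeed, by Proposition \ref{ingham}, the sum of a fixed number of initial terms of $P$ is bounded on $i\R$ by $C\|P\|_{[T]}$.
\end{remark}

A set $E\subseteq\Z$ is a \emph{Sidon set} if $\sum|b_m|\le C\sup_\theta|\sum b_me^{-im\theta}|$ for all finitely supported $(b_m)_{m\in E}$. We denote independent random signs by $\omega_m$.

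\begin{proposition}\label{sidon}
\begin{itemize}
\item[(i)] \cite{Drury} The union of two Sidon sets is a Sidon set.
\item[(ii)] \cite{Rider} If $\sum|b_m|\le C\,\E\sup_\theta|\sum\omega_mb_me^{-im\theta}|$ for all finitely supported $(b_m)_{m\in E}$, then $E$ is a Sidon set.
\item[(iii)] \cite{Rudin} A Sidon set has $O(\log x)$ elements in $[0,x]$.
\end{itemize}
\end{proposition}

\section{A criterion for the coincidence of two spaces}\label{s3}

We now identify the equality of two spaces of the scale with property $(Q_l)$. We then give two ways in which this property can fail.

\begin{theorem}\label{crit}
Let $\lambda$ be a frequency and $k>l\geq0$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Dk l=\Dk k$.
\item[(ii)] There is $A>0$ such that $|P|_l\le A|P|_k$ for all $\lambda$-Dirichlet polynomials $P$.
\item[(iii)] $\lambda$ has $(Q_l)$.
\end{itemize}
\end{theorem}

\begin{proof}
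(i) $\Rightarrow$ (ii). By Proposition \ref{known}(i) and the open mapping theorem, the two norms are equivalent. Now use \eqref{PL}.

(ii) $\Rightarrow$ (iii). For every $T>0$,
$$
|P|_l\le A|P|_k\le A\|P\|_{[T]}+A(1+T)^{l-k}|P|_l .
$$
Since $|P|_l$ is finite, a choice of $T$ with $A(1+T)^{l-k}\le1/2$ gives $|P|_l\le2A\|P\|_{[T]}$.

(iii) $\Rightarrow$ (i). Let $D\in\Dk k$ and $P_x=R_x^{\lambda,k+1}(D)$, $x\geq1$. By \eqref{PL}, $(Q_l)$ and Proposition \ref{known}(ii),
$$
\|P_x\|_l\le C\|P_x\|_{[T_0]}\le C(1+T_0)^k\|P_x\|_k\le C'\|D\|_k .
$$
As $P_x\to f_D$ pointwise, we get $\|D\|_l\le C'\|D\|_k$.
\end{proof}

\begin{corollary}
For every frequency, $I(\lambda)$ is empty or equals $[\kappa(\lambda),\infty)$ or $(\kappa(\lambda),\infty)$. If $k>l$, then $\Dk l\subsetneq\Dk k$ for $l\notin I(\lambda)$, and $\Dk l=\Dk k$ for $l\in I(\lambda)$.
\end{corollary}

The first obstruction is clustering. It contains \cite[Corollary 5.5]{DT}, and it shows that $\kappa(\lambda)=\infty$ whenever the number of terms in intervals of length one is unbounded.

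\begin{proposition}\label{cluster}
If $\lambda$ has $(Q_l)$ and $m>l$ is an integer, then $\inf_n(\lambda_{n+m}-\lambda_n)>0$.
\end{proposition}

\begin{proof}
Let $P(s)$ be the divided difference of $y\mapsto e^{-ys}$ at $\lambda_n,\dots,\lambda_{n+m}$, and let $\delta=\lambda_{n+m}-\lambda_n$. By the Hermite--Genocchi formula, $m!\,P(s)$ equals $(-s)^m$ times an average of $e^{-ys}$ over $y\in[\lambda_n,\lambda_{n+m}]$. Hence $m!\,\|P\|_{[T_0]}\le T_0^m$ and $m!\,|P(i/\delta)|\geq\delta^{-m}\cos1$. Thus $\delta^{-m}\le C(1+1/\delta)^l$, which bounds $\delta$ from below.
\end{proof}

The second obstruction is uniform distribution, which also affects separated frequencies.

\begin{proposition}\label{ud}
Suppose that there are finitely supported probability measures $\nu_j$ on $\{\lambda_n\mid n\in\N\}$ such that $\int e^{iuy}\,{\rm d}\nu_j(y)\to0$ for every real $u\neq0$. Then $\kappa(\lambda)=\infty$.
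\end{proposition}

\begin{proof}
Assume that $(Q_l)$ holds, and fix $T>T_0$. By the Hahn--Banach theorem there is a complex measure $\sigma$ on $[-T_0,T_0]$ with $P(iT)=\int P(iu)\,{\rm d}\sigma(u)$ for all $\lambda$-Dirichlet polynomials $P$. Take $P_j(s)=\int e^{-y(s-iT)}\,{\rm d}\nu_j(y)$. Then $P_j(iT)=1$, whereas $P_j(iu)\to0$ boundedly on $[-T_0,T_0]$. This contradicts the dominated convergence theorem.
\end{proof}

\section{Perturbations of the integers}\label{s4}

In this section we bound the critical order of an $\ell^p$-perturbation of the integers. We also show that the bound is optimal and that every possible set $I(\lambda)$ occurs.

\begin{theorem}\label{lp}
Let $0<p<\infty$. Let $\lambda_n=m_n+\varepsilon_n$ be a frequency, where $(m_n)$ is a strictly increasing sequence of integers and $\sum|\varepsilon_n|^p<\infty$. Then $\lambda$ has $(Q_{p/2})$.
\end{theorem}

\begin{proof}
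Put $J=\lceil p/2\rceil$. For $N\in\N$ and $|z|=1$, write
$$
z^N=\sum_{q=0}^{J-1}\binom Nq(z-1)^q+R(z),\qquad w=N|z-1| .
$$
Taylor's formula on the segment from $1$ to $z$ gives $|R(z)|\le w^J$. For $w\geq1$, the definition of $R$ gives $|R(z)|\le(J+1)w^{J-1}$. Hence $|R(z)|\le(J+1)w^{p/2}$ in all cases.

Let $t=u+2\pi N$ with $|u|\le\pi$, and set $z_n=e^{-2\pi i\lambda_n}=e^{-2\pi i\varepsilon_n}$. For $P=\sum a_ne^{-\lambda_ns}$ we have $P(it)=\sum a_ne^{-i\lambda_nu}z_n^N$. If $q<J$, then
$$
\Big|\sum_na_ne^{-i\lambda_nu}(z_n-1)^q\Big|
=\Big|\sum_{h=0}^q(-1)^{q-h}\binom qhP\big(i(u+2\pi h)\big)\Big|\le2^q\|P\|_{[2\pi J]} .
$$
Consequently,
\begin{equation}\label{newton}
|P|_{p/2}\le C\|P\|_{[2\pi J]}+C\sum_n|a_n||\varepsilon_n|^{p/2}.
\end{equation}
So far we have not used that the $m_n$ are distinct. Since they are, and since $\varepsilon_n\to0$, the frequency is separated. The Cauchy--Schwarz inequality and Proposition \ref{ingham} then bound the last sum by $C\|P\|_{[T]}$.
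\end{proof}

\begin{theorem}\label{all}
Let $I$ be one of the sets $\emptyset$, $[\kappa,\infty)$, $(\kappa,\infty)$, where $0\le\kappa<\infty$. There is a separated frequency $\lambda_n=n+o(1)$ with $I(\lambda)=I$. If $I=[\kappa,\infty)$ with $\kappa>0$, it can be chosen with $(\lambda_n-n)\in\ell^{2\kappa}$.
\end{theorem}

The examples come from the following lemma.

\begin{lemma}\label{gauss}
Let $0<\delta_j\le1/4$ and $\delta_j\to0$. Define
$$
\lambda_n=n+\delta_j\cos(2\pi\sqrt2\,n^2),\qquad 2^j\le n<2^{j+1},\quad j\geq0 .
$$
If $\lambda$ has $(Q_l)$, then $\delta_j^{\,l}\,(2^j/j)^{1/2}=O(1)$.
\end{lemma}

\begin{proof}
Write $e(y)=e^{2\pi iy}$ and $N=2^j$ with $j\geq1$. Sums over $n$ run over $N\le n<2N$. We have $\operatorname{dist}(m\sqrt2,\Z)\geq1/(4|m|)$ for integers $m\neq0$. So, for an integer $q\neq0$, the points $2q\sqrt2\,h$, $0\le h<N$, are $1/(8|q|N)$-separated modulo $1$. Weyl differencing gives, uniformly in $t$,
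\begin{equation}\label{weyl}
\Big|\sum_ne(q\sqrt2\,n^2)e^{-int}\Big|^2\le N+\sum_{h=1}^{N-1}\frac1{\operatorname{dist}(2q\sqrt2\,h,\Z)}\le C|q|Nj .
\end{equation}

Expand $e^{-iz\cos2\pi y}=\sum_{q\in\Z}c_q(z)e(qy)$. By smoothness, $\sum_q(1+|q|)|c_q(z)|$ is bounded for $z\in[-2,2]$. Fix an integer $J>l$. The exponential series shows that $c_{-J}(z)=(-iz/2)^J/J!+O(z^{J+1})$ as $z\to0$. In particular, $c_{-J}(z_0)\neq0$ for some $z_0\in(0,1]$.

Let $P_j(s)=\sum_ne(J\sqrt2\,n^2)e^{-\lambda_ns}$. By \eqref{weyl},
$$
P_j(it)=c_{-J}(t\delta_j)\sum_ne^{-int}+O\big((Nj)^{1/2}\big),\qquad |t|\delta_j\le2 .
$$
Thus $\|P_j\|_{[T_0]}\le C(N\delta_j^J+(Nj)^{1/2})$ for large $j$. Choose $t_j\in2\pi\N$ with $t_j\delta_j\to z_0$. Then $|P_j(it_j)|\geq cN$ for large $j$, and $(Q_l)$ yields
$$
N\le C\delta_j^{-l}\big(N\delta_j^J+(Nj)^{1/2}\big).
$$
Since $\delta_j^{J-l}\to0$, the first term on the right can be absorbed, and the claim follows.
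\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
For $I=[0,\infty)$ take $\lambda=(n)$. In the other cases take the frequency of Lemma \ref{gauss}. By Theorem \ref{lp}, it has $(Q_l)$ whenever $l>0$ and $\sum_j2^j\delta_j^{2l}<\infty$. Comparing this with the necessary condition of Lemma \ref{gauss}, we see that the following choices for large $j$ give the stated sets, where $\kappa>0$:
$$
\begin{array}{c|cccc}
\delta_j&(2^{-j}j^{-2})^{1/(2\kappa)}&(2^{-j}j^{2})^{1/(2\kappa)}&2^{-j^2}&1/j\\[2pt] \hline
I(\lambda)&[\kappa,\infty)&(\kappa,\infty)&(0,\infty)&\emptyset
\end{array}
$$
In the first case $(\lambda_n-n)\in\ell^{2\kappa}$.
\end{proof}

Lack of separation does not by itself make all inclusions strict. The additional hypotheses in \cite[Corollary 5.5]{DT} therefore cannot be dropped.

\begin{example}
Let $\lambda$ consist of the numbers $n$ and $n+4^{-n}$, $n\geq1$. We claim that $\kappa(\lambda)=1$. Proposition \ref{cluster} gives $\kappa(\lambda)\geq1$. Let $1<l<2$, and let $b_n$ be the coefficient of $P$ at $n+4^{-n}$. Take $\psi\in C_c^\infty(-1/2,1/2)$ with $\psi(y)=y$ on $[0,1/4]$, and put $\widehat\psi(t)=\int\psi(y)e^{-ity}\,{\rm d}y$. Fourier inversion gives
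$$
4^{-n}|b_n|=\frac1{2\pi}\Big|\int_\R\widehat\psi(t)e^{-int}P(-it)\,{\rm d}t\Big|\le C|P|_2 .
$$
By \eqref{newton} with $p=2l$, we get $|P|_l\le C|P|_2\,(1+\sum_n4^{-n(l-1)})$. Hence $(Q_l)$ holds by Theorem \ref{crit}.
\end{example}

\section{Stability and Sidon sets}\label{s5}

Here we determine when the scale stabilizes for a reason that survives small perturbations. A frequency $\lambda$ is a \emph{topological Sidon set} if there are $T,C>0$ such that $\sum|a_n|\le C\|P\|_{[T]}$ for all $P=\sum a_ne^{-\lambda_ns}$. The standard reference for these sets is \cite{DG}, which also studies their behaviour under perturbation.

\begin{theorem}\label{stable}
For a separated frequency $\lambda$, the following are equivalent:
\begin{itemize}
\item[(i)] There is $\eta>0$ such that $\kappa(\mu)<\infty$ for every frequency $\mu$ with $\sup_n|\mu_n-\lambda_n|\le\eta$.
\item[(ii)] There is $\eta>0$ such that every such $\mu$ has $(Q_0)$.
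\item[(iii)] $\lambda$ is a topological Sidon set.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (iii). Replacing $\lambda$ by $\mu$ changes $\|P\|_{[T]}$ by at most $\eta T\sum|a_n|$. For $\eta=1/(2CT)$, the frequency $\mu$ is thus again a topological Sidon set, and (ii) follows. Clearly (ii) implies (i).

Assume (i). After a dilation, we may suppose that $\eta\geq1$ and $\lambda_{n+1}-\lambda_n\geq4$. Put $E=\{\lfloor\lambda_n\rfloor\mid n\in\N\}$.

We first show that $E$ is a Sidon set. If it is not, then neither are its tails. By Proposition \ref{sidon}(ii) and the contraction principle \cite[Theorem 4.4]{LT}, there are pairwise disjoint finite sets $F_j\subseteq E$, $j\geq1$, and numbers $b_m\geq0$ with
$$
\sum_{m\in F_j}b_m=1,\qquad \E\sup_\theta\Big|\sum_{m\in F_j}\omega_mb_me^{-im\theta}\Big|\le2^{-j^2}.
$$
Let $\xi_m$, $m\in F_j$, be independent, with $\xi_m=q$ having probability $\pi_q=2^{-j}\binom jq$ for $0\le q\le j$. Symmetrization \cite[Lemma 6.3]{LT} and the contraction principle show that some realization satisfies
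\begin{equation}\label{real}
\sum_{q=0}^j\sup_\theta\Big|\sum_{m\in F_j}\big(1_{\{\xi_m=q\}}-\pi_q\big)b_me^{-im\theta}\Big|\le2(j+1)2^{-j^2}.
\end{equation}
Let $\mu$ be obtained from $E$ by moving each $m\in F_j$ to $m+2^{-j}\xi_m$. It is a frequency with $|\mu_n-\lambda_n|\le1$. Consider
$$
P_j(s)=\sum_{m\in F_j}(-1)^{\xi_m}b_me^{-(m+2^{-j}\xi_m)s}.
$$
Then $P_j(i2^j\pi)=1$. On the other hand, $\sum_q\pi_q(-1)^qe^{-iq2^{-j}t}=2^{-j}(1-e^{-i2^{-j}t})^j$. Grouping the terms of $P_j$ by the value of $\xi_m$ and using \eqref{real}, we find
$$
\|P_j\|_{[T_0]}\le\big(T_0^j+2(j+1)\big)2^{-j^2}\qquad\text{for every }T_0>0 .
$$
So $\mu$ fails $(Q_l)$ for every $l$, contrary to (i).

Hence $E$ is a Sidon set. By Proposition \ref{sidon}(i), so is $E\cup(E+1)$; let $S$ be its constant. Put $\tau(y)=\max\{0,1-|y|\}$, so that $\widehat\tau(t)=(\sin(t/2)/(t/2))^2$. For $P=\sum a_ne^{-\lambda_ns}$, Poisson summation gives
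$$
F(\theta):=\sum_na_n\sum_{m\in\Z}\tau(\lambda_n-m)e^{-im\theta}=\sum_{q\in\Z}\widehat\tau(\theta+2\pi q)\,P\big(i(\theta+2\pi q)\big).
$$
The spectrum of $F$ lies in $E\cup(E+1)$, and the moduli of its coefficients add up to $\sum|a_n|$. For $|\theta|\le\pi$, the weights $\widehat\tau(\theta+2\pi q)$ have sum $1$, and those with $|q|>N$ have sum at most $C/N$. Therefore
$$
\sum|a_n|\le S\|F\|_\infty\le S\|P\|_{[(2N+1)\pi]}+\frac{CS}N\sum|a_n| .
$$
Taking $N\geq2CS$ proves (iii).
\end{proof}

\begin{remark}
The proof shows that (i) forces the integer parts of a dilate of $\lambda$ to form a Sidon set. By Proposition \ref{sidon}(iii), a separated frequency with $\limsup_n n/\log\lambda_n=\infty$ therefore has arbitrarily small perturbations whose scale is strictly increasing at every order.
\end{remark}

\section{The critical order of regular frequencies}\label{s6}

We finally turn to frequencies given by a non-oscillating function.

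\subsection{Hardy fields and statement of the main result}
A \emph{Hardy field} is a field of germs at $+\infty$ of real differentiable functions that is closed under differentiation. Its elements are eventually monotone, and so they have limits in $[-\infty,\infty]$. Every Hardy field can be enlarged to one that contains $\R$ and $x$, and that contains $\log|h|$ for each of its non-zero elements $h$ \cite{Rosenlicht}. We always work in such an enlargement. The functions built from $x$ and real constants by field operations, $\exp$ and $\log$ lie in a Hardy field.

\begin{theorem}\label{main}
Let $g$ belong to a Hardy field and have at most polynomial growth. Let $\lambda$ be a frequency with $\lambda_n=g(n)$ for all large $n$.
\begin{itemize}
\item[(i)] If $g-c\Phi$ is unbounded for all $c\in\R$ and $\Phi\in\Z[x]$, then $\kappa(\lambda)=\infty$.
\item[(ii)] Otherwise, $g=c\Phi+c_0+r$ with $c>0$, $\Phi\in\Z[x]$, $c_0\in\R$ and $r(x)\to0$. Put
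$$
\beta=\lim_{x\to\infty}\frac{\log(1/|r(x)|)}{\log x},\qquad \gamma=\lim_{x\to\infty}\frac{\log(1/|r(x)|)}{\log\log x},
$$
where $\beta=\gamma=\infty$ if $r=0$. Then
\begin{equation}\label{formula}
\kappa(\lambda)\le\max\Big\{\frac1{2+2\beta},\frac1{1+\gamma}\Big\},
\end{equation}
with equality if $\Phi$ has degree one. If $r(x)\sim Ax^{-\beta}$ with $A\neq0$ and $0<\beta<\infty$, then $\lambda$ has $(Q_{1/(2+2\beta)})$.
\end{itemize}
\end{theorem}

\begin{example}
The critical order is infinite for $n^\alpha$ with $\alpha\notin\N$, for $n\log n$, for $n+\log\log n$ and for $n^2+\sqrt2\,n$. It equals $1$ for $n+1/\log\log n$, it equals $\max\{1/2,1/(1+\gamma)\}$ for $n+(\log n)^{-\gamma}$, and it equals $0$ for $n+2^{-n}$. For $\lambda_n=n+n^{-\beta}$ we get $I(\lambda)=[1/(2+2\beta),\infty)$.
\end{example}

Part (i) will come from Proposition \ref{ud}. For part (ii), we reduce $(Q_l)$ to the growth of a one-parameter group of Fourier multipliers, and then estimate this growth from both sides.

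\subsection{Reduction to Fourier multipliers}
For $E\subseteq\Z$ and $\phi:E\to\C$, let $\|\phi\|_E$ be the least constant such that
$$
\Big|\sum_{m\in E}a_m\phi(m)\Big|\le\|\phi\|_E\,\sup_\theta\Big|\sum_{m\in E}a_me^{-im\theta}\Big|
$$
for all finitely supported $(a_m)$. This norm is countably subadditive, and it is unchanged when $\phi$ is conjugated or multiplied by a character. By Parseval's identity, $\|\phi\|_E\le\|\phi\|_{\ell^2(E)}$. If $\phi$ is finitely supported on $\Z$ and $\Delta\phi(m)=\phi(m+1)-\phi(m)$, then
\begin{equation}\label{carlson}
\|\phi\|_E\le\frac1{2\pi}\int_{-\pi}^\pi\Big|\sum_m\phi(m)e^{im\theta}\Big|\,{\rm d}\theta\le C\|\phi\|_{\ell^2(\Z)}^{1/2}\|\Delta\phi\|_{\ell^2(\Z)}^{1/2}.
\end{equation}
This is the Carlson--Beurling inequality. To prove it, split the integral at $|\theta|=\|\Delta\phi\|_{\ell^2}/\|\phi\|_{\ell^2}$ and apply the Cauchy--Schwarz inequality to both parts.

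\begin{lemma}\label{upper}
Let $J\in\N$ and $E\subseteq\Z\cap[2^J,\infty)$. Let $\rho\in C^1[2^{J-1},\infty)$ be real-valued with $\rho(y)\to0$. For $j\geq J$, put
$$
v_j=\max_{2^{j-1}\le y\le2^{j+1}}y|\rho'(y)|,\qquad n_j=1+\#\big(E\cap[2^{j-1},2^{j+1}]\big),
$$
and suppose that $\sum v_j<\infty$. Then, with an absolute constant $C$,
$$
\|e^{it\rho}-1\|_E\le C\sum_{j\geq J}\min\big\{|t|v_j,\ (|t|v_j)^{1/2},\ n_j^{1/2}\big\},\qquad t\in\R .
$$
\end{lemma}

\begin{proof}
Let $\psi_j$ be the tent function with support $[2^{j-1},2^{j+1}]$ and $\psi_j(2^j)=1$. Then $\sum_{j\geq J}\psi_j=1$ on $E$. Put $\phi=e^{it\rho}$, $c_j=\phi(2^j)$ and $\chi_j=\psi_J+\dots+\psi_j$. Since $c_j\to1$, summation by parts gives
$$
\phi-1=\sum_{j\geq J}\psi_j\,(\phi-c_j)+\sum_{j\geq J}(c_j-c_{j+1})\chi_j\qquad\text{on }E .
$$
Fix $j$ and let $a=|t|v_j$. On $E$, the function $\chi_j$ is a de la Vall\'ee Poussin multiplier, so $\|\chi_j\|_E\le3$. Also $|c_j-c_{j+1}|\le\min\{2,a\}$. This disposes of the second sum.

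The function $\psi_j(\phi-c_j)$ is bounded by $\min\{2,a\}$ and has Lipschitz constant at most $2^{2-j}a$. By \eqref{carlson}, its norm is at most $C\min\{a,a^{1/2}\}$. The $\ell^2(E)$ bound shows that this norm is also at most $2n_j^{1/2}$.
\end{proof}

\begin{lemma}\label{transfer}
Let $\lambda$ be a frequency with $\lambda_n=m_n+\rho(m_n)$ for large $n$, where $(m_n)$ is a strictly increasing sequence of integers and $\rho$ is as in Lemma \ref{upper}. Let $J$ be sufficiently large and $E=\{m_n\mid m_n\geq2^J\}$. Then $\lambda$ has $(Q_l)$ if and only if $\|e^{it\rho}\|_E=O(t^l)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The frequency is separated. By Remark \ref{inv}(ii), we need only consider polynomials $P=\sum a_ne^{-\lambda_ns}$ with $m_n\in E$. Put $F(\theta)=\sum a_ne^{-im_n\theta}$. Then
\begin{equation}\label{PF}
|P(it)|\le\|e^{it\rho}\|_E\|F\|_\infty,\qquad |P(it)-F(t)|\le\|e^{it\rho}-1\|_E\|F\|_\infty .
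\end{equation}
By Lemma \ref{upper}, the norms $\|e^{it\rho}\|_E$ are locally bounded in $t$. For large $J$, the same lemma gives $\|e^{it\rho}-1\|_E\le1/2$ on $[-\pi,\pi]$. Hence $\|F\|_\infty\le2\|P\|_{[\pi]}$, and the ``if'' part follows from \eqref{PF}.

Conversely, $(Q_l)$ and \eqref{PF} give
$$
\Big|\sum a_ne^{-im_nt}e^{-it\rho(m_n)}\Big|=|P(it)|\le C(1+|t|)^l\|F\|_\infty .
$$
Since $\|\cdot\|_E$ is unchanged by conjugation and by characters, this is the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We use Boshernitzan's theorem \cite[Theorem 1.3]{Bosh}. It states that, for a Hardy field function $h$ of at most polynomial growth, $(h(n))$ is uniformly distributed modulo $1$ if and only if $|h(x)-\Psi(x)|/\log x\to\infty$ for every $\Psi\in\mathbb Q[x]$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Suppose first that $|g-c\Phi|/\log x\to\infty$ for all $c$ and $\Phi$. Then $(u\lambda_n/2\pi)$ is uniformly distributed modulo $1$ for every $u\neq0$. Proposition \ref{ud} applies, with $\nu_j$ uniform on $\{\lambda_1,\dots,\lambda_j\}$.

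In the remaining case, $h=g-c\Phi$ is $O(\log x)$ for some $c$ and $\Phi$. By hypothesis $h$ is unbounded, so $h\to\epsilon\infty$ for some sign $\epsilon=\pm1$. By l'H\^opital's rule, $h'(x)=O(1/x)$.

Given $j$, put $H=j!$. Choose $X$ so large that $|h'|\le1/(j(H+1))$ on $[X,\infty)$ and $\lambda_n=g(n)$ for $n\geq X$. For $0\le q<j^2$, pick an integer $N_q\geq X$ with $|h(N_q)-h(X)-\epsilon q/j|\le1/j$. Let $\nu_j$ be the average over $q$ of the uniform measures on $\{\lambda_n\mid N_q<n\le N_q+H\}$. For $u\neq0$,
$$
\Big|\int e^{iuy}\,{\rm d}\nu_j(y)\Big|\le\Big|\frac1{j^2}\sum_{q<j^2}e^{i\epsilon uq/j}S_q\Big|+\frac{2|u|}j,\qquad S_q=\frac1H\sum_{N_q<n\le N_q+H}e^{iuc\Phi(n)} .
$$
If $\Phi$ is not constant and $uc/2\pi$ is irrational, then $\max_q|S_q|\to0$ as $j\to\infty$. This is because Weyl's estimate depends only on the degree and the leading coefficient. Otherwise $e^{iuc\Phi(n)}$ is periodic in $n$, and for large $j$ its period divides $H$. Then $S_q$ does not depend on $q$, and summing the geometric progression shows that the first term is $O(1/(j|u|))$. In both cases the integral tends to $0$, and Proposition \ref{ud} applies again.
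\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
A bounded Hardy field function converges, which gives the stated form of $g$. As $g\to\infty$, we may take $c>0$, and then $\Phi$ has degree $d\geq1$ and positive leading coefficient. By Remark \ref{inv}, we may assume that $c=1$ and $c_0=0$. If $r=0$, then $(Q_0)$ holds by periodicity and Remark \ref{inv}(ii). So let $r\neq0$.

\emph{Step 1: the derivatives of $r$.} Put $v(x)=x|r'(x)|$. For large $x$ we have $|r(x)|=\int_x^\infty v(y)\,{\rm d}y/y$, so $v$ eventually decreases to $0$. The quotients $\log v/\log x$ and $\log v/\log\log x$ have limits. Inserting these into the integral, we find
\begin{equation}\label{v}
\frac{\log(1/v(x))}{\log x}\to\beta,\qquad\frac{\log(1/v(x))}{\log\log x}\to1+\gamma .
\end{equation}
By l'H\^opital's rule, $xv'(x)/v(x)\to-\beta$. Hence, if $\beta<\infty$ and $N$ is large,
\begin{equation}\label{second}
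|r''(x)|\asymp v(N)/N^2,\qquad N\le x\le2N .
\end{equation}

\emph{Step 2: the upper bound.} Let $m_n=\Phi(n)$ and $\rho=r\circ\Phi^{-1}$, both for large arguments. Put $x_j=\Phi^{-1}(2^{j-1})$, so that $x_j$ is asymptotic to a multiple of $2^{j/d}$. For large $y=\Phi(x)$ we have $y|\rho'(y)|\le2v(x)$. In the notation of Lemma \ref{upper}, this gives $v_j\le2v(x_j)$, and clearly $n_j\le Cx_j$. Moreover $\sum v(x_j)<\infty$, because $v$ decreases and $v(y)/y$ is integrable. Thus Lemmas \ref{upper} and \ref{transfer} apply.

Suppose that $v(x)=O(x^{-b})$ for some $b>0$. For $t\geq1$ and $X=t^{1/(1+b)}$,
$$
\|e^{it\rho}\|_E\le1+C\sum_{x_j\le X}x_j^{1/2}+C\sum_{x_j>X}(tx_j^{-b})^{1/2}\le Ct^{1/(2+2b)} .
$$
If $\beta>0$, then \eqref{v} allows any $b<\beta$, and \eqref{formula} follows. If $r(x)\sim Ax^{-\beta}$, then $v(x)\sim|A|\beta x^{-\beta}$ by l'H\^opital's rule, so $b=\beta$ is allowed as well.

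Now let $\beta=0$. For $1/2\le l\le1$ and $a\geq0$ we have $\min\{a,a^{1/2}\}\le a^l$. Hence $\|e^{it\rho}\|_E\le1+Ct^l\sum_jv(x_j)^l$. The series converges for $l=1$, and by \eqref{v} also for $l>1/(1+\gamma)$. This proves \eqref{formula} for $\beta=0$.

\emph{Step 3: the lower bounds.} Let $d=1$. By Remark \ref{inv}(i), we may assume that $\Phi(x)=x$. Then $\rho=r$, and $E$ contains all large integers.

Suppose that $\beta<\infty$. Let $N$ be large and $t=N/v(N)=N^{1+\beta+o(1)}$. By \eqref{second}, $|tr''|\asymp1/N$ on $[N,2N]$. The second derivative test of van der Corput \cite[Theorem 2.2]{GK} gives
$$
\sup_\theta\Big|\sum_{N<n\le2N}e^{-itr(n)}e^{-in\theta}\Big|\le CN^{1/2}.
$$
Testing against this polynomial shows that $\|e^{itr}\|_E\geq cN^{1/2}=t^{1/(2+2\beta)+o(1)}$. By Lemma \ref{transfer}, $\kappa(\lambda)\geq1/(2+2\beta)$.

Suppose finally that $\gamma<\infty$. Since conjugation preserves $\|\cdot\|_E$, we may take $r$ positive and decreasing. Let $M_j(\phi)$ be the mean of $\phi(n)$ over $2^j\le n<2^{j+1}$, and let $w_j(\theta)=M_j(e^{-i\theta\,\cdot})$. For $0<|\theta|\le\pi$ we have $|w_j(\theta)-1|\le2^{j+1}|\theta|$ and $|w_j(\theta)|\le\pi/(2^j|\theta|)$. Hence $\sum_j|w_j(\theta)-w_{j+1}(\theta)|\le C$ for all $\theta$. Testing against finite sums of the $w_j-w_{j+1}$ with unimodular coefficients gives, for large $L$,
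\begin{equation}\label{var}
\sum_{j\geq L}|M_j(\phi)-M_{j+1}(\phi)|\le C\|\phi\|_E .
\end{equation}
Take $t=1/(2v(2^L))$ and $\phi=e^{itr}$. For $j\geq L$ and $2^j\le n<2^{j+2}$, the numbers $\alpha_n=t(r(n)-r(2^{j+2}))$ decrease in $n$ and lie in $[0,1]$. On that interval $\sin'\geq1/2$. Comparing $n$ with $2n$ and $2n+1$, we obtain
$$
|M_j(\phi)-M_{j+1}(\phi)|\geq M_j(\sin\alpha)-M_{j+1}(\sin\alpha)\geq\frac t2\big(M_j(r)-M_{j+1}(r)\big).
$$
The right-hand side telescopes, so \eqref{var} yields $\|e^{itr}\|_E\geq ct\,r(2^{L+1})$. By \eqref{v}, $t=L^{1+\gamma+o(1)}$, while $r(2^{L+1})=L^{-\gamma+o(1)}$. Therefore $\|e^{itr}\|_E\geq t^{1/(1+\gamma)+o(1)}$ as $L\to\infty$, and Lemma \ref{transfer} gives $\kappa(\lambda)\geq1/(1+\gamma)$.
\end{proof}

\begin{remark}
Whether equality holds in \eqref{formula} when $\Phi$ has degree at least two remains open. For $0<\beta<\infty$, the argument of Step 3 would require square-root cancellation, uniformly in $\theta$, in sums of $e^{i(tr(n)+\theta\Phi(n))}$.
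\end{remark}

\end{document}
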